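\documentclass[a4paper,12pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[shortlabels]{enumitem}
\setlist[enumerate,1]{label=\textup{(\arabic*)}}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\mc}{\mathcal}
\newcommand{\mf}{\mathfrak}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\length}{length}
\DeclareMathOperator{\lct}{lct}
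\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\DeclarePairedDelimiter{\floor}{\lfloor}{\rfloor}
\DeclarePairedDelimiter{\ceil}{\lceil}{\rceil}

\title{Potentially klt triples and local vanishing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper, we give a short proof of a theorem of Choi, Jang and Kim: a potential triple $(X,\Delta,D)$ with $D$ a big $\Q$-divisor is potentially klt if and only if $\mc J(X,\Delta,\norm{D})=\mc O_X$, if and only if it has a klt complement. The main step is one application of the relative Kawamata--Viehweg vanishing theorem, over a birational model on which the asymptotic non-klt locus has the largest possible dimension. The minimal model program, boundedness of complements and $L^2$ methods are not used, and no case of the Jonsson--Musta\c{t}\u{a} conjecture is assumed.
\end{abstract}

\maketitle

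\section{Introduction}\label{sect:1}

Whether a pair is klt can be decided on one log resolution. The singularities that a big divisor imposes on the linear systems of its multiples are harder to control, because no single birational model need resolve all the base loci. The notion of a potentially klt triple, which goes back to Choi and Park \cite{CP}, measures these singularities one prime divisor at a time. We show that the basic theorem on such triples needs nothing deeper than resolution of singularities and Kawamata--Viehweg vanishing.

Let $X$ be a normal projective variety, $\Delta$ an effective $\R$-divisor with $K_X+\Delta$ $\R$-Cartier, and $D$ a pseudoeffective $\R$-Cartier divisor. One calls $(X,\Delta,D)$ a \emph{potential triple}. For a prime divisor $E$ over $X$, put
$$a(E;X,\Delta,D):=A_{X,\Delta}(E)-\sigma_E(D),$$
the log discrepancy of $E$ minus the asymptotic order of vanishing of $D$ along $E$. The triple is \emph{potentially klt}, or \emph{pklt}, if these numbers have a positive lower bound. Our purpose is to reprove the following result of Choi, Jang and Kim.

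\begin{theorem}[{\cite[Theorem 1.1]{CJK}}]\label{main}
For a potential triple $(X,\Delta,D)$ in which $D$ is a big $\Q$-divisor, the following three conditions are equivalent.
\begin{enumerate}
\item $(X,\Delta,D)$ is pklt.
\item The asymptotic multiplier ideal sheaf $\mc J(X,\Delta,\norm{D})$ equals $\mc O_X$.
\item $(X,\Delta+D')$ is klt for some effective divisor $D'\sim_\R D$.
\end{enumerate}
\end{theorem}

Only $(1)\Rightarrow(2)$ is difficult. If (2) fails, then each system $\frac1m|mD|$ has a non-klt place $E_m$. But $E_m$ changes with $m$, so this does not by itself make $a(E_m;X,\Delta,D)$ small. The proof in \cite{CJK} invokes Xu's theorem \cite{Xu} that the log canonical threshold of a graded sequence of ideals is computed by a quasi-monomial valuation, and then approximates this valuation by divisorial ones. Xu's theorem rests on the minimal model program \cite{BCHM} and on Birkar's boundedness of complements \cite{B1}. The extensions to pseudoeffective divisors and to tuples in \cite{CJKL} and \cite{KL} also use Xu's theorem.

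\medskip

Our proof has three steps. Suppose that $(X,\Delta)$ is klt and that (2) fails. First we pass to a model on which the asymptotic non-klt locus has maximal dimension, and localize at the generic point of a component of that dimension. Over the resulting regular local ring $R$, the non-klt locus of \emph{every} higher model is a finite set of closed points, and a limit $\nu$ of normalized non-klt places is centered in this set. Secondly, vanishing lifts sections from an isolated non-klt point. It follows that every element of the saturation of the semigroup $\nu(R\setminus\{0\})$ is the value of an element of one fixed finite $R$-module (Proposition \ref{prop:lift}). Thirdly, a pigeonhole argument deduces that $\nu$ has rational rank $\dim R$ (Theorem \ref{thm:rank}). So $\nu$ is monomial on some model, and rounding up its weights shows that (1) fails.

\medskip

The closest work is the recent proof of the Jonsson--Musta\c{t}\u{a} conjecture by Bao, Guan, Mi, Sun, Yuan and Zhou \cite{BGMSYZ}, which, applied on a resolution, can stand in for Xu's theorem. They use the reduction to affine space from \cite{JM}, pass to a Zhou valuation on the ring of holomorphic germs $\mc O_{\C^n,0}$, and prove a division property for it by means of the strong openness theorem and Skoda's $L^2$ division theorem. They then count in the value semigroup to show that the valuation is Abhyankar. Thus the plan of finishing with a count in the value semigroup already appears there. What is new here is Proposition \ref{prop:lift}, whose short algebraic proof takes the place of the reduction, the theory of Zhou valuations and the analysis. We do not recover their stronger result that \emph{all} valuations computing a threshold are quasi-monomial. The uniform estimates for $\varepsilon$-lc pairs of bounded degree in \cite{B2} and \cite{Jiao} concern a related phenomenon, and are not used either.

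Several other ideas are borrowed. Obtaining a valuation by compactness from an Izumi type inequality, and working where its center has maximal dimension, come from \cite{JM}. Lifting from an isolated part of the non-klt locus is the classical method behind the Koll\'ar--Shokurov connectedness theorem \cite[Theorem 5.48]{KM}. The growth of the colengths of valuation ideals was studied in \cite{ELS}. The two easy implications, and the use of Diophantine approximation at the end, follow \cite{CJK} (see also \cite[Lemma 2.7]{LX}); since we round upwards, the Lipschitz estimate used in \cite{CJK} is not needed.

\medskip

The plan of the paper is the following. Section \ref{sect:2} fixes notation and states the standard results that we use. In Section \ref{sect:3}, we choose the ring $R$ and the valuation $\nu$. In Section \ref{sect:4}, we study the value semigroup of $\nu$ and prove Theorem \ref{main}.

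\section{Preliminaries}\label{sect:2}

\subsection{Pairs and triples}

The ground field $k$ is algebraically closed of characteristic $0$. We fix a triple $(X,\Delta,D)$ as in Theorem \ref{main}, and write $K$ for the function field of $X$ and $A(E)$ for $A_{X,\Delta}(E)$. A \emph{model} is a smooth projective variety $Y$ with a birational morphism $f\colon Y\to X$. We define $\Delta_Y$ by $K_Y+\Delta_Y=f^*(K_X+\Delta)$. Centers are scheme-theoretic points, denoted by $c_Y(\cdot)$.

The letter $m$ always stands for a positive integer such that $mD$ is Cartier and $|mD|\neq\emptyset$. Let $\mf b_m$ be the base ideal of $|mD|$, and set
$$a_m(E):=A(E)-\tfrac1m\ord_E(\mf b_m).$$
Since $\mf b_m^l\subseteq\mf b_{lm}$, we have $a_m(E)\le a_{lm}(E)$ for all $l\geq1$. As $D$ is a big $\Q$-divisor, the number $\sigma_E(D):=\inf\{\ord_E(D')\mid 0\le D'\sim_\R D\}$ can be computed with $\Q$-linear equivalence \cite[Lemma III.1.4]{Nak}, that is,
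\begin{equation}\label{eq:sigma}
\sigma_E(D)=\inf_m\tfrac1m\ord_E(\mf b_m).
\end{equation}

By a \emph{log resolution} $(W,G)$ we mean a model $f\colon W\to X$ together with a reduced simple normal crossing divisor $G=\sum G_i$ that contains $\Supp\Delta_W$ and the exceptional locus. It \emph{resolves} $\mf b_m$ if $\mf b_m\mc O_W=\mc O_W(-F_m)$ for a divisor $F_m$ supported on $G$. By Hironaka's theorem, every model is dominated by a log resolution that resolves a given $\mf b_m$, and we can require $G$ to contain the zeros and poles of finitely many given elements of $K^\times$. If $(W,G)$ resolves $\mf b_m$, then
\begin{equation}\label{eq:coeff}
\Delta_W+\tfrac1mF_m=\sum_i\bigl(1-a_m(G_i)\bigr)G_i .
\end{equation}
The ideal $f_*\mc O_W(-\floor{\Delta_W+\frac1mF_m})$ does not depend on $(W,G)$, and $\mc J(X,\Delta,\norm{D})$ is by definition the largest of these ideals as $m$ varies. Hence $\mc J(X,\Delta,\norm{D})=\mc O_X$ exactly when, for some $m$, all the numbers $a_m(G_i)$ are positive.

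For any log resolution the pair $(W,G)$ is lc. So every prime divisor $E$ over $X$ satisfies
\begin{equation}\label{eq:snc}
A(E)=A_{W,G}(E)+\sum_i\ord_E(G_i)A(G_i)\ \ge\ \sum_i\ord_E(G_i)A(G_i).
\end{equation}

\begin{lemma}[Izumi type inequality]\label{lem:izumi}
Suppose that $(X,\Delta)$ is klt, and let $(W,G)$ be a log resolution. There is a constant $C>0$ such that
$$\ord_E(h)\le C\,A(E)\ord_\xi(h)$$
whenever $E$ is a prime divisor over $X$, $\xi=c_W(E)$ and $0\ne h\in\mc O_{W,\xi}$. Here $\ord_\xi$ is the order with respect to the maximal ideal of $\mc O_{W,\xi}$.
\end{lemma}

\begin{proof}
An effective $\Q$-divisor on a smooth variety is klt wherever its multiplicity is less than $1$ \cite[Proposition 9.5.13]{Laz}. Therefore $\ord_E(h)\le A_{W,0}(E)\ord_\xi(h)$. Choose $C\ge1$ with $CA(G_i)\ge1$ for all $i$. The equality in \eqref{eq:snc} gives $CA(E)\ge A_{W,G}(E)+\ord_E(G)=A_{W,0}(E)$.
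\end{proof}

The next statement is the relative Kawamata--Viehweg vanishing theorem for a birational morphism, applied to the divisor $K_W+\ceil{-(K_W+\Theta)}=-\floor{\Theta}$.

\begin{theorem}[Local vanishing, {\cite[Theorem 3.2.9]{Fuj}}]\label{thm:KV}
Let $\pi\colon W\to Y$ be a projective birational morphism of smooth varieties, and let $\Theta$ be an $\R$-divisor on $W$ with simple normal crossing support. If $-(K_W+\Theta)$ is $\pi$-nef, then $R^1\pi_*\mc O_W(-\floor{\Theta})=0$.
\end{theorem}

\subsection{Valuations}\label{subsec:val}

A \emph{valuation} is a valuation $\nu\colon K^\times\to\R$ that is trivial on $k$, with $\nu(0)=\infty$. It has a center on every model $W$. For a nonzero ideal sheaf $\mf a$ on $W$, let $\nu(\mf a)$ be the least value of $\nu$ on the stalk of $\mf a$ at the center. For an effective divisor $P$ on $W$, let $\nu(P):=\nu(\mc O_W(-P))$; it is positive if and only if $c_W(\nu)\in\Supp P$. We also write $\nu(\mf b_m):=\nu(\mf b_m\mc O_W)$, which is independent of $W$.

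The function $\nu\mapsto\nu(\mf a)$ is continuous for the topology of pointwise convergence on $K^\times$. Indeed, take a divisor $H$ such that $\mf a\cdot\mc O_W(H)$ and $\mc O_W(H)$ are generated by finitely many global sections $g_i\in K^\times$ and $h_j\in K^\times$, respectively. Then $\nu(\mf a)=\min_i\nu(g_i)-\min_j\nu(h_j)$.

We also recall weighted blow-ups (see \cite[Sections 3 and 5]{JM}). Let $(W,G)$ be a log resolution, $\eta$ the generic point of a component of $G_1\cap\dots\cap G_n$, and $\beta_1,\dots,\beta_n$ positive integers with greatest common divisor $b$. Then there is a prime divisor $E$ over $X$ with
\begin{equation}\label{eq:weighted}
c_W(E)=\eta,\qquad b\ord_E(G_i)=\beta_i\ \ (1\le i\le n),\qquad bA(E)=\sum_{i=1}^n\beta_iA(G_i).
\end{equation}
For $n=1$, this divisor is $G_1$.

\section{Asymptotic non-klt locus}\label{sect:3}

From here until the end of the proof of Theorem \ref{thm:rank}, we assume that
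\begin{equation}\label{eq:standing}\tag{$*$}
(X,\Delta)\text{ is klt}\qquad\text{and}\qquad\mc J(X,\Delta,\norm{D})\ne\mc O_X .
\end{equation}

\begin{definition}
For a model $Y$, let $Z_m(Y)$ be the union of the closures of the points $c_Y(E)$, where $E$ runs over the prime divisors over $X$ with $a_m(E)\le0$. The \emph{asymptotic non-klt locus} of $Y$ is $Z(Y):=\bigcap_mZ_m(Y)$.
\end{definition}

Let $(W,G)$ dominate $Y$ and resolve $\mf b_m$. If $c_W(E)\notin G$, then $a_m(E)=A_{W,0}(E)>0$. In all cases $a_m(E)\ge\sum_i\ord_E(G_i)a_m(G_i)$ by \eqref{eq:snc}. Consequently,
\begin{equation}\label{eq:Zm}
Z_m(Y)\text{ is the union of the images of those $G_i$ with $a_m(G_i)\le0$.}
\end{equation}
So $Z_m(Y)$ is a proper closed subset of $Y$, and it is nonempty by \eqref{eq:standing}. Since $Z_{lm}(Y)\subseteq Z_m(Y)$ and $Y$ is Noetherian, $Z(Y)=Z_m(Y)$ for all sufficiently divisible $m$, where the divisibility required depends on $Y$. It follows that $Z(Y)\ne\emptyset$, and that a morphism of models $Y'\to Y$ maps $Z(Y')$ onto $Z(Y)$.

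Let $d$ be the maximum of $\dim Z(Y)$ over all models $Y$. Fix a model $Y_0$ that attains it. Any higher model attains it as well, so we take $Y_0$ to be a log resolution. Let $\xi_0$ be the generic point of a $d$-dimensional component of $Z(Y_0)$, and put
$$R:=\mc O_{Y_0,\xi_0},\qquad n:=\dim R=\dim X-d\ge1 .$$
We write $\mf m$ for the maximal ideal of $R$ and $\kappa$ for $R/\mf m$. If $Y$ is a model dominating $Y_0$, we regard $Y_R:=Y\times_{Y_0}\Spec R$ as a subspace of $Y$.

\begin{lemma}\label{lem:isolated}
For every model $Y$ dominating $Y_0$, the set $Z(Y)\cap Y_R$ consists of finitely many closed points of $Y_R$. Each of them lies over $\xi_0$ and has codimension $n$ in $Y$.
\end{lemma}

\begin{proof}
A point of $Z(Y)\cap Y_R$ maps into $Z(Y_0)\cap\Spec R=\{\xi_0\}$, so its closure in $Y$ has dimension at least $d$. As $\dim Z(Y)\le d$, it is the generic point of a $d$-dimensional component of $Z(Y)$. Thus the closed subset $Z(Y)\cap Y_R$ of $Y_R$ is finite, and none of its points specializes to another.
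\end{proof}

Next we take a limit of non-klt places, in the manner of \cite{JM}.

\begin{proposition}\label{prop:nu}
There exist a valuation $\nu$ and a constant $C>0$ with the following properties.
\begin{enumerate}
\item $0\le\nu(h)\le C\ord_{\xi_0}(h)$ for all $h\in R\setminus\{0\}$.
\item $\sum_i\nu(G_i)A(G_i)\le1\le\frac1m\nu(\mf b_m)$ for every log resolution $(W,G)$ and every $m$.
\item If $(W,G)$ resolves $\mf b_m$, then $\nu(G)>0$ and $\sum_i\nu(G_i)a_m(G_i)\le0$.
\item $c_Y(\nu)\in Z(Y)$ for every model $Y$, and $c_{Y_0}(\nu)=\xi_0$.
\end{enumerate}
\end{proposition}

\begin{proof}
For large $j$ we have $Z_{j!}(Y_0)=Z(Y_0)$. So by \eqref{eq:Zm} there is a prime divisor $E_j$ over $X$ with $c_{Y_0}(E_j)=\xi_0$ and $a_{j!}(E_j)\le0$. Put $\nu_j:=\ord_{E_j}/A(E_j)$. By Lemma \ref{lem:izumi}, all the $\nu_j$ satisfy (1) with the same constant $C$. They satisfy the first inequality of (2) by \eqref{eq:snc}. They satisfy the second as soon as $m$ divides $j!$, because then $a_m(E_j)\le a_{j!}(E_j)\le0$.

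By Tychonoff's theorem, the sequence $(\nu_j)$ has a cluster point $\nu$ in the product $\prod_{h\in R\setminus\{0\}}[0,C\ord_{\xi_0}(h)]$. The valuation axioms are closed conditions, so $\nu$ extends to a valuation of $K$, and it satisfies (1). Each inequality in (2) is also a closed condition by Subsection \ref{subsec:val}, so $\nu$ satisfies (2).

If $(W,G)$ resolves $\mf b_m$, then $\nu(\mf b_m)=\sum_i\nu(G_i)\ord_{G_i}(\mf b_m)$, and (3) follows from (2). By (3), some $G_i$ has $\nu(G_i)>0$ and $a_m(G_i)\le0$. Taking $W$ to dominate $Y$, we obtain $c_Y(\nu)\in Z_m(Y)$ for every $m$. Finally, $\nu\ge0$ on $R$, so $c_{Y_0}(\nu)$ belongs to $Z(Y_0)\cap\Spec R=\{\xi_0\}$.
\end{proof}

\section{Value semigroup}\label{sect:4}

Fix $\nu$ and $C$ as in Proposition \ref{prop:nu}. Consider the value group $\Gamma:=\nu(K^\times)$, the semigroup $S:=\nu(R\setminus\{0\})$ that generates it, and the saturation
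$$\overline S:=\{\gamma\in\Gamma\mid N\gamma\in S\text{ for some integer }N\ge1\}.$$
Since $(X,\Delta)$ is klt, the divisor $-\floor{\Delta_{Y_0}}$ is effective. Let $q\in R$ be a local equation for it. The following proposition is the main step of the paper.

\begin{proposition}\label{prop:lift}
Assume that $n\ge2$. For every $g\in K^\times$ with $\nu(g)\in\overline S$, there is $s\in q^{-1}R$ such that $\nu(s-g)>\nu(g)$.
\end{proposition}

\begin{proof}
Write $N\nu(g)=\nu(h)$ with $N\geq 1$ and $h\in R\setminus\{0\}$, and put $u:=h/g^N$. Choose a model $Y$ dominating $Y_0$ on which $u$ defines a morphism to $\mathbb P^1$. Since $\nu(u)=0$, the function $u$ is a unit at $\xi:=c_Y(\nu)$. By Proposition \ref{prop:nu}(4) and Lemma \ref{lem:isolated}, $\xi$ is a closed point of $Y_R$, and it has an open neighborhood $U\subseteq Y_R$ such that $u$ is a unit on $U$ and $U\cap Z(Y)=\{\xi\}$.

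Now choose $m$ with $Z_m(Y)=Z(Y)$. Let $(W,G)$ be a log resolution that resolves $\mf b_m$, admits a morphism of models $\mu\colon W\to Y$, and has $\Supp\Div_W(u)\subseteq G$. Set
$$\Theta:=\Delta_W+\tfrac1mF_m+\tfrac1N\Div_W(u),\qquad\mc L:=\mc O_W(-\floor{\Theta}),$$
and regard sections of $\mc L$ as elements of $K$. The divisor $K_W+\Delta_W$ is pulled back from $X$, the divisor $-F_m$ is nef over $X$, and $\Div_W(u)$ is principal. So $-(K_W+\Theta)$ is nef over $Y_0$, and Theorem \ref{thm:KV}, localized at $\xi_0$, gives $H^1(W_R,\mc L)=0$.

Cover $W_R$ by the open sets $W_1:=\mu^{-1}(U)$ and $W_2:=\mu^{-1}(Y_R\setminus\{\xi\})$. As $u$ is a unit on $W_1$, formula \eqref{eq:coeff} shows that
$$\Theta=\sum_i\bigl(1-a_m(G_i)\bigr)G_i\qquad\text{on }W_1 .$$
The components $G_i$ with $a_m(G_i)\le0$ map into $Z(Y)$, so they do not meet $W_1\cap W_2=\mu^{-1}(U\setminus\{\xi\})$. Therefore the constant function $1$ is a section of $\mc L$ over $W_1\cap W_2$. By the Mayer--Vietoris sequence and the vanishing of $H^1(W_R,\mc L)$, we can write
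$$1=s_1+s_2,\qquad s_1\in H^0(W_1,\mc L),\quad s_2\in H^0(W_2,\mc L).$$
We claim that $s:=gs_2$ has the required properties.

The center of $\nu$ on $W$ lies in $W_1$. Using $\floor{1-a}>-a$ and both assertions of Proposition \ref{prop:nu}(3), we find
$$\nu(s_1)\ \ge\ \sum_i\nu(G_i)\floor{1-a_m(G_i)}\ >\ -\sum_i\nu(G_i)a_m(G_i)\ \ge\ 0 .$$
Hence $\nu(s-g)=\nu(gs_1)>\nu(g)$. In particular $s\neq0$.

Let $P$ be a prime divisor on $Y_0$ passing through $\xi_0$, and denote its strict transform on $W$ by the same letter. Since $n\ge2$, the generic point of $P$ does not lie over $\xi_0$, so it belongs to $W_2$. As $\ord_P(g)$ is an integer and $g^Nu=h\in R$, we get
\begin{align*}
\ord_P(s)&\ge\ord_P(g)+\floor{\mult_P\Theta}\\
&=\floor*{\mult_P\Delta_W+\tfrac1m\mult_PF_m+\tfrac1N\ord_P(h)}\\
&\ge\floor{\mult_P\Delta_{Y_0}}=-\ord_P(q).
\end{align*}
The ring $R$ is normal, so $qs\in R$.
\end{proof}

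\begin{theorem}\label{thm:rank}
The semigroup $S$ contains $n$ elements that are linearly independent over $\Q$.
\end{theorem}

\begin{proof}
Since $c_{Y_0}(\nu)=\xi_0$, we have $\nu(\mf m)>0$. This settles the case $n=1$, so let $n\ge2$.

For an $R$-submodule $M\subseteq K$, let $M_{\ge\gamma}$ and $M_{>\gamma}$ be the submodules where $\nu\ge\gamma$ and $\nu>\gamma$, and let $\gr_\gamma M:=M_{\ge\gamma}/M_{>\gamma}$. This is a $\kappa$-subspace of $\gr_\gamma K$. For $\gamma\in\Gamma$, the dimension of $\gr_\gamma K$ is the degree $e\in\Z_{>0}\cup\{\infty\}$ of the residue field of $\nu$ over $\kappa$. If $M$ is finitely generated and $\lambda\in\R$, then $M/M_{>\lambda}$ is killed by a power of $\mf m$, and hence
\begin{equation}\label{eq:length}
\sum_{\gamma\le\lambda}\dim_\kappa\gr_\gamma M=\length(M/M_{>\lambda})<\infty .
\end{equation}
Proposition \ref{prop:lift} says that $\gr_\gamma(q^{-1}R)=\gr_\gamma K$ for all $\gamma\in\overline S$. By \eqref{eq:length} for $M=q^{-1}R$, it follows that $e$ is finite and that $\overline S\cap[0,\lambda]$ is finite for every $\lambda$.

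Suppose that the theorem is false. Then the $\Q$-span of $\Gamma$ has a basis $\gamma_1,\dots,\gamma_r\in S$ with $r<n$. Consider the finite set
$$T:=\overline S\cap[0,\,C+\gamma_1+\dots+\gamma_r].$$
Let $N$ be a positive integer and let $\gamma=\sum x_i\gamma_i\in S\cap[0,CN]$, where $x_i\in\Q$. The two numbers
\begin{align*}
\gamma'&:=\gamma-\sum_i\floor{x_i}\gamma_i=\sum_i\bigl(x_i-\floor{x_i}\bigr)\gamma_i,\\
\gamma''&:=\sum_i\ceil*{\frac{x_i}N}\gamma_i=\frac\gamma N+\sum_i\left(\ceil*{\frac{x_i}N}-\frac{x_i}N\right)\gamma_i
\end{align*}
belong to $T$. Indeed, the first expression for each shows that it lies in $\Gamma$. The second shows that it is a nonnegative rational combination of elements of $S$, and that it is at most $C+\sum\gamma_i$. The pair $(\gamma',\gamma'')$ determines the fractional part of each $x_i$ and the integer $\ceil{x_i/N}$, which leaves $N$ possibilities for $x_i$. Therefore
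$$\#\bigl(S\cap[0,CN]\bigr)\le(\#T)^2N^r .$$
On the other hand, $R_{>CN}\subseteq\mf m^{N+1}$ by Proposition \ref{prop:nu}(1). Since $R$ is regular of dimension $n$, formula \eqref{eq:length} for $M=R$ gives
$$\binom{N+n}{n}=\length(R/\mf m^{N+1})\le\length(R/R_{>CN})\le e\,(\#T)^2N^r .$$
As $r<n$, this is impossible for large $N$.
\end{proof}

We now drop the assumption \eqref{eq:standing} and prove the main theorem.

\begin{proof}[Proof of Theorem \ref{main}]
$(1)\Rightarrow(2)$. Suppose that (1) holds and (2) fails. Since $\sigma_E(D)\ge0$, the pair $(X,\Delta)$ is klt. So \eqref{eq:standing} holds, and we have $R$ and $\nu$ as above. By Theorem \ref{thm:rank}, there are $h_1,\dots,h_n\in R\setminus\{0\}$ whose values are linearly independent over $\Q$. Take a log resolution $(W,G)$ dominating $Y_0$ such that every $\Div_W(h_j)$ is supported on $G$, and let $\eta:=c_W(\nu)$.

By Proposition \ref{prop:nu}(4) and Lemma \ref{lem:isolated}, the point $\eta$ has codimension $n$, so at most $n$ of the $G_i$ contain it. Each $\nu(h_j)$ is an integral combination of the values of these $G_i$. Hence there are exactly $n$ of them, say $G_1,\dots,G_n$, and the positive numbers $\alpha_i:=\nu(G_i)$, $1\le i\le n$, are linearly independent over $\Q$. Local equations $z_1,\dots,z_n$ of $G_1,\dots,G_n$ generate the maximal ideal $\mf m_\eta$ of $\mc O_{W,\eta}$.

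We observe that every nonzero $h\in\mc O_{W,\eta}$ satisfies
\begin{equation}\label{eq:monomial}
h\in\bigl(z^p\ \big|\ p\in\Z^n_{\ge0},\ \alpha\cdot p\ge\nu(h)\bigr)\subseteq\mc O_{W,\eta}.
\end{equation}
To see this, choose an integer $l$ with $l\min_i\alpha_i>\nu(h)$, so that $\mf m_\eta^l$ is contained in this ideal. Modulo $\mf m_\eta^l$, the element $h$ is a finite sum of distinct monomials $z^p$ with unit coefficients, and this sum has value $\nu(h)$. Its terms have pairwise distinct values $\alpha\cdot p$, so all of these values are at least $\nu(h)$.

Let $\delta>0$. Since the $\alpha_i$ are linearly independent over $\Q$, the ray $\{t\alpha\mid t>0\}$ has dense image in $\R^n/\Z^n$ by Kronecker's theorem \cite[Theorem 444]{HW}. So there is $t>0$ such that the positive integers $\beta_i:=\ceil{t\alpha_i}$ satisfy $\beta_i-t\alpha_i<\delta$ for all $i$. Let $E$ and $b$ be as in \eqref{eq:weighted}. As $\beta_i\ge t\alpha_i$, it follows from \eqref{eq:monomial} that $b\ord_E\ge t\nu$ on $\mc O_{W,\eta}$. By \eqref{eq:sigma} and Proposition \ref{prop:nu}(2),
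$$b\,\sigma_E(D)\ \ge\ t\inf_m\tfrac1m\nu(\mf b_m)\ \ge\ \sum_{i=1}^nt\alpha_iA(G_i).$$
Subtracting this from $bA(E)=\sum_{i=1}^n\beta_iA(G_i)$ and using $b\ge1$, we obtain
$$a(E;X,\Delta,D)\ \le\ \frac1b\sum_{i=1}^n(\beta_i-t\alpha_i)A(G_i)\ \le\ \delta\sum_{i=1}^nA(G_i).$$
The divisors $G_i$ do not depend on $\delta$, so this contradicts (1) when $\delta$ is small.

$(2)\Rightarrow(3)$. By (2), there are $m\ge2$ and a log resolution $(W,G)$ resolving $\mf b_m$ such that all coefficients of $\Delta_W+\frac1mF_m$ are less than $1$. By Bertini's theorem, a general $B\in|mD|$ pulls back to $F_m+B_W$, where $G+B_W$ is a reduced simple normal crossing divisor. Then all coefficients of $\Delta_W+\frac1mF_m+\frac1mB_W$ are less than $1$. Hence $(X,\Delta+D')$ is klt for $D':=\frac1mB$.

$(3)\Rightarrow(1)$. For every $E$ we have $\sigma_E(D)\le\ord_E(D')$, and so $a(E;X,\Delta,D)\ge A_{X,\Delta+D'}(E)$. The log discrepancies of the klt pair $(X,\Delta+D')$ have a positive lower bound \cite[Corollary 2.31]{KM}.
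\end{proof}

\begin{remark}
The construction of $\nu$ and the proof that it is monomial use only that the $\mf b_m$ form a graded sequence of nonzero ideals. They are unchanged if the weight $\frac1m$ is replaced by $\frac cm$ for a real number $c>0$. Let $\mf b_\bullet$ be any such sequence on a projective klt pair, with $c:=\lct(X,\Delta,\mf b_\bullet)<\infty$. Then the sets $Z_m(Y)$ are nonempty, and we obtain a quasi-monomial valuation $\nu$ with $A_{X,\Delta}(\nu)\le1\le c\,\nu(\mf b_\bullet)$. Such a valuation computes the threshold. So the argument also reproves the case of \cite[Theorem 1.1]{Xu} on which \cite{CJK} relies.
\end{remark}

\end{document}
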